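# Cutting an impulse response in two: a short proof of the admissibility theorem for $(\mu,\nu)$-dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Dragičević characterized $(\mu,\nu)$-dichotomies of linear difference equations in Banach spaces by the admissibility of weighted $(\ell^1,\ell^\infty)$ pairs. We give one short proof of the full theorem, covering both the half-line and the line. Unique solvability for a single impulse says that the phase space is the product of a space of forward half-orbits and a space of backward half-orbits. In these coordinates the dynamics is a shift, and both dichotomy estimates follow from one bound on the impulse response. The only nonelementary tool is the closed graph theorem.

## 1. The theorem

Let $X$ be a Banach space, let $I$ be $\mathbb N=\{0,1,\dots\}$ or $\mathbb Z$, and let $(A_n)_{n\in I}$ be bounded linear operators on $X$. They need not be invertible or uniformly bounded. Put $\mathcal A(m,n)=A_{m-1}\cdots A_n$ for $m>n$ and $\mathcal A(n,n)=\mathrm{Id}$.

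Let $\nu_n\ge1$. Let $\mu_n>0$ be strictly increasing, with $\mu_n\to\infty$ as $n\to+\infty$ and, if $I=\mathbb Z$, with $\mu_n\to0$ as $n\to-\infty$. Write
$$t_n=\log\mu_n,\qquad \omega_n=e^{-|t_n|}=\min(\mu_n,\mu_n^{-1}).$$

The sequence $(A_n)$ has a **$(\mu,\nu)$-dichotomy** with bound $D>0$ and exponent $\lambda>0$ if there are projections $P_n$ and $Q_n=\mathrm{Id}-P_n$ such that:

- **(D1)** $A_nP_n=P_{n+1}A_n$.
- **(D2)** $A_n:\ker P_n\to\ker P_{n+1}$ is invertible.
- **(D3)** The norms $\|\mathcal A(m,n)P_n\|$ for $m\ge n$, and $\|\mathcal A(m,n)Q_n\|$ for $m\le n$, are at most $D\nu_ne^{-\lambda|t_m-t_n|}$.

For $m<n$, the symbol $\mathcal A(m,n)$ denotes the inverse of $\mathcal A(n,m):\ker P_m\to\ker P_n$.

A *weight* is a positive sequence $w=(w_n)_{n\in I}$. It defines Banach spaces $\ell^\infty_w$ and $\ell^1_w$ of $X$-valued sequences, with norms
$$\|x\|_{\infty,w}=\sup_n w_n\|x_n\|,\qquad \|y\|_{1,w}=\sum_n w_n\nu_n\|y_n\|.$$
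Call $w$ **admissible** if for every $y\in\ell^1_w$ there is exactly one $x\in\ell^\infty_w$ such that
$$x_{m+1}-A_mx_m=y_{m+1}\qquad(m\in I).\tag{1}$$
When $I=\mathbb N$, this notion is relative to a closed subspace $Z\subset X$: one takes inputs with $y_0=0$ and requires $x_0\in Z$.

**Theorem** (Backes–Dragičević [1]).

**(a)** *Suppose that $(A_n)$ has a $(\mu,\nu)$-dichotomy with exponent $\lambda$, and that $\nu_n\le Ke^{\varepsilon|t_n|}$ for some $K>0$ and $0\le\varepsilon<\lambda$.*

- *If $I=\mathbb N$ and $Z=\ker P_0$, then $\mu^\beta$ is admissible for $-(\lambda-\varepsilon)<\beta<\lambda$.*
- *If $I=\mathbb Z$, then $\mu^\beta$ and $\omega^{|\beta|}$ are admissible for $|\beta|<\lambda-\varepsilon$.*

**(b)** *Let $\beta>0$. Suppose that $\mu^\beta$ and $\mu^{-\beta}$ are admissible, with the same closed subspace $Z$ if $I=\mathbb N$. If $I=\mathbb Z$, suppose also that $\omega^\beta$ is admissible. Then $(A_n)$ has a $(\mu,\nu)$-dichotomy with exponent $\beta$.*

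Part (a) is Theorems 3.1 and 4.1 of [1], and part (b) is Theorems 3.2 and 4.2. The weight $\mu^\beta$ gives the spaces called $\ell^1_\beta,\ell^\infty_\beta$ there, and $\omega^{|\beta|}$ gives $\ell^1_{\beta,|\cdot|},\ell^\infty_{\beta,|\cdot|}$. The condition on $\nu$ is written in [1] as $\sup_{n\ge0}\mu_n^{-\varepsilon}\nu_n<\infty$, together with $\sup_{n\le0}\mu_n^{\varepsilon}\nu_n<\infty$ on $\mathbb Z$. This is equivalent to ours, because $t_n$ has the sign of $n$ for all but finitely many $n$.

## 2. Previous work and what is new

Admissibility criteria go back to Perron [9] and to Massera and Schäffer [8]; see also Coppel [3]. Henry [7, Theorem 7.6.5] treated uniform exponential dichotomies of noninvertible difference equations on $\mathbb Z$. Nonuniform exponential dichotomies were characterized without Lyapunov norms by Zhou and Zhang [12] under additional assumptions, then by Dragičević, Zhang and Zhou [5, 6] and by Wu and Xia [11].

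For other growth rates, Silva [10] gave a criterion that uses Lyapunov norms, bounded growth and a slowly growing $\mu$. The recent reduction to the exponential case by Dragičević and Silva [4] assumes, in discrete time, that $\mu_{n+1}/\mu_n$ is bounded. The theorem above has none of these restrictions. The proof in [1] is the only earlier proof of it that I know.

That proof of (b) takes seven lemmas on $\mathbb N$ and eight on $\mathbb Z$. It introduces stable and unstable subspaces of $X$, proves that they are complementary, and proves invertibility on the unstable ones. It then estimates the projections, the stable evolution and the unstable evolution separately. Multiplying these estimates gives (D3) with $\nu_n^2$ in place of $\nu_n$, so a further argument is needed to recover $\nu_n$. On $\mathbb N$, time $0$ is repeatedly treated as a special case.

**What is new here is the proof.** We work with whole half-orbits instead of their endpoints in $X$. This has three effects.

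1. The direct sum decomposition is a restatement of unique solvability for an impulse.
2. Invertibility in the unstable direction is automatic. Appending a term to a backward half-orbit is undone by deleting it.
3. The vectors to be estimated in (D3) are read off the impulse response. The three preliminary estimates are unnecessary, and the factor $\nu_n^2$ never appears.

Reading the initial condition modulo $Z$ lets the same argument cover $\mathbb N$ and $\mathbb Z$, including time $0$. In part (a), one Lipschitz inequality handles all the weights.

Several ingredients are borrowed. Obtaining a Green function from impulses and the closed graph theorem is Henry's method [7]. The three weights come from [6, 1], and the comparison of solutions in the largest space is used as in [1]. Making a map invertible by passing to backward orbits is the familiar natural extension. Part (a) uses the standard Green series. No result from these sources is assumed below.

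## 3. Proof

### Solutions and half-orbits

Say that $x$ is a *solution for* $y$ if (1) holds and, when $I=\mathbb N$,
$$x_0-y_0\in Z.$$
From now on we allow arbitrary $y_0$. This does not change which weights are admissible, because $x$ is a solution for $y$ exactly when $(x_0-y_0,x_1,x_2,\dots)$ is a solution for $(0,y_1+A_0y_0,y_2,\dots)$. The relation "$x$ is a solution for $y$" is linear. It is preserved under termwise limits, since each $A_m$ is continuous and $Z$ is closed.

A *future at $n$* is a sequence $(s_m)_{m\ge n}$ with $s_{m+1}=A_ms_m$. A *past at $n$* is a sequence $(u_m)_{m\in I,\,m\le n}$ with $u_{m+1}=A_mu_m$ for $m<n$, and with $u_0\in Z$ if $I=\mathbb N$. The *impulse* $\delta_nv$ is the sequence equal to $v$ at time $n$ and to $0$ elsewhere.

**Observation.** *Let $y=\delta_nv$. The formulas*
$$s_m=x_m\quad(m\ge n),\qquad u_m=y_m-x_m\quad(m\le n)\tag{2}$$
*give a bijection between the solutions $x$ for $y$ and the pairs $(s,u)$, consisting of a future and a past at $n$, with $s_n+u_n=v$.*

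Indeed, (2) matches arbitrary sequences $x$ with arbitrary pairs of half-sequences satisfying $s_n+u_n=v$. Equation (1) reads $s_{m+1}=A_ms_m$ for $m\ge n$, and $u_{m+1}=A_mu_m$ for $m<n$. The condition $x_0-y_0\in Z$ reads $u_0\in Z$.

### Proof of (b)

Let $E=\ell^\infty_{\omega^\beta}$. This space contains both $\ell^\infty_{\mu^\beta}$ and $\ell^\infty_{\mu^{-\beta}}$, and every input has at most one solution in $E$. On $\mathbb Z$, uniqueness follows from the admissibility of $\omega^\beta$. On $\mathbb N$, it holds because $\omega_n=\mu_n^{-1}$ for large $n$, so that $E=\ell^\infty_{\mu^{-\beta}}$.

**Step 1: the impulse response.** The solution operators $T_\pm:\ell^1_{\mu^{\pm\beta}}\to\ell^\infty_{\mu^{\pm\beta}}$ have closed graphs, since norm convergence implies termwise convergence. They are therefore bounded. Put $C=\max(\|T_+\|,\|T_-\|)$.

Both $T_+\delta_nv$ and $T_-\delta_nv$ lie in $E$, so they coincide. Thus $\delta_nv$ has exactly one solution $x$ in $E$, and
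$$e^{\pm\beta t_m}\|x_m\|\le Ce^{\pm\beta t_n}\nu_n\|v\|$$
for both signs. Choosing the better sign gives
$$\|x_m\|\le C\nu_ne^{-\beta|t_m-t_n|}\|v\|\qquad(m\in I).\tag{3}$$

**Step 2: cutting it in two.** Let $\mathcal S_n$ and $\mathcal U_n$ be the vector spaces of futures and pasts at $n$ whose terms are $O(\omega_m^{-\beta})$. In (2), we have $x\in E$ exactly when $(s,u)\in\mathcal S_n\times\mathcal U_n$. So existence and uniqueness in Step 1 say that the linear map
$$J_n:\mathcal S_n\times\mathcal U_n\to X,\qquad J_n(s,u)=s_n+u_n,$$
is a bijection. Let $P_n$ be the projection $J_n(s,u)\mapsto J_n(s,0)$. Its kernel is $J_n(\{0\}\times\mathcal U_n)$.

In these coordinates $A_n$ acts on each factor separately:
$$A_nJ_n(s,u)=J_{n+1}(s',u'),$$
where $s'$ is $s$ with its first term deleted and $u'$ is $u$ with the term $A_nu_n$ appended. This gives (D1). It also gives (D2), because $u\mapsto u'$ is a bijection $\mathcal U_n\to\mathcal U_{n+1}$ whose inverse deletes the last term. Iterating, for $v=J_n(s,u)$ we get
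$$\mathcal A(m,n)P_nv=s_m\quad(m\ge n),\qquad \mathcal A(m,n)Q_nv=u_m\quad(m\le n).$$

By (2), these vectors equal $\pm x_m$, except for $u_n=v-x_n$. Since $\nu_n\ge1$, inequality (3) gives (D3) with $D=C+1$ and $\lambda=\beta$. In particular, the projections and the inverses in (D2) are bounded. ∎

### Proof of (a)

Each weight $w$ listed in (a) satisfies
$$w_m\le w_ne^{\lambda|t_m-t_n|}\qquad\text{and}\qquad r_n:=\frac{\nu_ne^{-\lambda|t_n|}}{w_n}\to0\quad\text{as }|n|\to\infty.\tag{4}$$
The inequality holds because $t\mapsto\beta t$ and $t\mapsto-|\beta t|$ are $\lambda$-Lipschitz. For the limit, we have $r_n\le Ke^{(\varepsilon+|\beta|-\lambda)|t_n|}$ on $\mathbb Z$, and $r_n\le Ke^{(\varepsilon-\beta-\lambda)t_n}$ for large $n$ on $\mathbb N$.

**Existence.** Let $y\in\ell^1_w$. For each $n$, the sequence $s_m=\mathcal A(m,n)P_ny_n$ is a future at $n$, and $u_m=\mathcal A(m,n)Q_ny_n$ is a past at $n$. (On $\mathbb N$ we have $u_0\in\ker P_0=Z$.) By the Observation, they give a solution $x^{(n)}$ for $\delta_ny_n$. By (D3) and (4),
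$$\|x^{(n)}\|_{\infty,w}\le Dw_n\nu_n\|y_n\|.$$
Hence $x=\sum_nx^{(n)}$ converges absolutely in $\ell^\infty_w$. It is a solution for $y$, and
$$\|x\|_{\infty,w}\le D\|y\|_{1,w}.\tag{5}$$

**Uniqueness.** Let $x\in\ell^\infty_w$ be a solution for $0$, and fix $m$. By (D1) and (D2),
$$P_mx_m=\mathcal A(m,n)P_nx_n\quad(n\le m),\qquad Q_mx_m=\mathcal A(m,n)Q_nx_n\quad(n\ge m).$$
By (D3), each right-hand side has norm at most $De^{\lambda|t_m|}r_n\|x\|_{\infty,w}$. Letting $n\to+\infty$ gives $Q_mx_m=0$. On $\mathbb Z$, letting $n\to-\infty$ gives $P_mx_m=0$. On $\mathbb N$, taking $n=0$ gives the same, since $x_0\in\ker P_0$. Hence $x=0$. ∎

This completes the proof of the theorem.

## 4. Two complements

### What the proof of (b) uses

Only uniqueness was used for the third weight $\omega^\beta$. The existence half of hypothesis (3) in [1, Theorem 4.2] can therefore be dropped.

The form of the other two weights matters only in writing down (3). Let $a,b$ be any admissible weights, with the same $Z$ on $\mathbb N$, and suppose that the zero input has only the zero solution in $\ell^\infty_{\min(a,b)}$. Taking this space as $E$, the same proof gives (D1), (D2) and
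$$\|\mathcal A(m,n)P_n\|\le C\nu_n\frac{a_n}{a_m}\quad(m\ge n),\qquad \|\mathcal A(m,n)Q_n\|\le(C+1)\nu_n\frac{b_n}{b_m}\quad(m\le n).$$
Here $C$ is the larger of the norms of the two solution operators. So the stable and unstable rates may be unrelated.

### Robustness

The main application in [1] is persistence under perturbation (Theorems 3.12 and 4.11 there; see also Bento and Silva [2]). It follows at once on both time domains.

**Corollary.** *Assume the hypotheses of (a), with dichotomy bound $D$, and let $0<\beta<\lambda-\varepsilon$. If $B_n$ are bounded operators with*
$$q:=D\sum_{n\in I}\nu_{n+1}\Big(\frac{\mu_{n+1}}{\mu_n}\Big)^{\beta}\|B_n\|<1,$$
*then $(A_n+B_n)$ has a $(\mu,\nu)$-dichotomy with exponent $\beta$.*

*Proof.* Let $w$ be any of the weights required in (b). By (a) and (5), it has a solution operator $T$ with $\|T\|\le D$. Put $(Bx)_{n+1}=B_nx_n$, and $(Bx)_0=0$ on $\mathbb N$. Since $w_{n+1}/w_n\le(\mu_{n+1}/\mu_n)^\beta$, the operator $B:\ell^\infty_w\to\ell^1_w$ has norm at most $q/D$.

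A sequence $x\in\ell^\infty_w$ solves the perturbed equation with input $y\in\ell^1_w$ exactly when $x=T(y+Bx)$. This equation has exactly one solution, because $\|TB\|\le q<1$. So $w$ is admissible for $(A_n+B_n)$, and (b) applies. ∎

The hypothesis in [1] is $\|B_n\|\le c\gamma_n\mu_n^\beta/(\nu_{n+1}\mu_{n+1}^\beta)$ with $\sum\gamma_n<\infty$ and $c$ small. It gives $q\le cD\sum\gamma_n$, so any $c<(D\sum\gamma_n)^{-1}$ suffices.

## References

1. L. Backes and D. Dragičević, *A characterization of $(\mu,\nu)$-dichotomies via admissibility*, arXiv:2406.04126 (2024).
2. A. J. G. Bento and C. M. Silva, *Robustness of discrete nonuniform dichotomic behavior*, arXiv:1308.6820 (2013).
3. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629, Springer, 1978.
4. D. Dragičević and C. M. Silva, *Nonuniform dichotomies via time rescaling*, arXiv:2610.18329 (2026).
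5. D. Dragičević, W. Zhang and L. Zhou, *Admissibility and nonuniform exponential dichotomies*, J. Differential Equations 326 (2022).
6. D. Dragičević, W. Zhang and L. Zhou, *Description of tempered exponential dichotomies by admissibility with no Lyapunov norms*, arXiv:2206.06778 (2022).
7. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
8. J. L. Massera and J. J. Schäffer, *Linear Differential Equations and Function Spaces*, Academic Press, 1966.
9. O. Perron, *Die Stabilitätsfrage bei Differentialgleichungen*, Math. Z. 32 (1930), 703–728.
10. C. M. Silva, *Admissibility and generalized nonuniform dichotomies for discrete dynamics*, arXiv:2012.11910 (2020).
11. M. Wu and Y. Xia, *Admissibility and nonuniform exponential dichotomies for difference equations without bounded growth or Lyapunov norms*, Proc. Amer. Math. Soc. 151 (2023).
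12. L. Zhou and W. Zhang, *Admissibility and roughness of nonuniform exponential dichotomies for difference equations*, J. Funct. Anal. 271 (2016).
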